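# A short proof of soundness and completeness for the base-extension semantics of classical MALL

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barroso-Nascimento, Piotrovskaya and Pimentel proved that classical multiplicative-additive linear logic (MALL) is sound and complete for a base-extension semantics. We give a short, self-contained proof of their theorem with the definitions unchanged. Both halves work by removing the quantifier over base extensions. For soundness it is absorbed into a monoid product. For completeness we use an explicit maximal base, at which it disappears.

## 1. Previous work and what is new

The following is the main result of [1]. The definitions are recalled in Section 2.

**Theorem.** *For every finite multiset $\Gamma$ of MALL formulas and every MALL formula $\varphi$,*
$$\Gamma\vdash\varphi\quad\text{if and only if}\quad\Gamma\Vdash\varphi .$$

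**The known proof.** In [1], soundness rests on eight inductions on formulas, each with nine cases. One proves monotonicity, one moves atoms between the context and the resource index, and one validates *reductio*. The other five extend the clauses for $\otimes,\multimap,1,\oplus,0$ to arbitrary conclusions.

Completeness there follows Sandqvist's method [8]. A simulation base is assembled from atomic copies of fifteen rule schemata. A ninth induction matches support with atomic derivability in every extension of that base. An atomic derivation is then translated back into MALL.

**Later work.** Piotrovskaya [7] constructs translations between bases and phase models and gives clauses for the exponentials. For soundness and completeness of MALL she refers to [1]. Barroso-Nascimento, Chakrabarty and Pimentel [2] treat MALL with a different, multiple-conclusion support relation, again using simulation bases. For intuitionistic logic, Gu, Pym, Ritter and Robinson [5] explain Sandqvist's clauses by a closure operator. I know of no earlier proof of the Theorem that is simpler than the one in [1].

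**What is new.** The contribution is the proof, which makes two simplifications.

1. *Soundness.* Pairs (base, multiset of atoms) form a monoid in which each support clause becomes an identity between sets. One property, that every formula denotes an orthogonal, replaces the six inductions for the elimination rules and *reductio*. The lemma on moving atoms is not needed.
2. *Completeness.* We let atoms name formulas and take the base of *all* atomic rules that preserve provability. Every proper extension of this base derives everything, so extensions can be ignored. Each support clause then becomes an elementary statement about MALL. No rules are listed for the base, and no derivation is translated.

**Credit.** The orthogonality calculations are those of Girard's phase semantics [4], whose connection with base-extension semantics is the subject of [7]. Lemma 4 parallels Girard's syntactic phase model. Naming formulas by atoms is due to Sandqvist [8]. Maximal bases were used by Makinson [6] for classical logic and by Eckhardt and Pym [3] for modal logic. There they act as Boolean valuations of atoms. Ours is a Boolean valuation of atomic *sequents*, which lets it encode a substructural logic.

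No result from these papers is assumed below. In particular, we use neither cut elimination nor the soundness or completeness theorem for phase semantics.

## 2. Definitions

The definitions are those of [1].

### The calculus

Fix a countably infinite set $\mathsf{At}$ of atoms, one of which is $\bot$. Formulas are built from atoms and the constants $1,0,\top$ using $\otimes,⅋,\multimap,\&,\oplus$. We write $\neg\varphi$ for $\varphi\multimap\bot$. The letters $\Gamma,\Delta,\Theta$ denote finite multisets of formulas, and $S,T$ denote finite multisets of atoms. Commas denote multiset union.

Provability $\vdash$ is generated by these rules.

$$
\frac{}{\varphi\vdash\varphi}\,\mathrm{Ax}\qquad
\frac{\Gamma,\neg\varphi\vdash\bot}{\Gamma\vdash\varphi}\,\mathrm{Raa}\qquad
\frac{}{\Gamma\vdash\top}\,\top\mathrm I\qquad
\frac{\Gamma\vdash0}{\Gamma,\Delta\vdash\chi}\,0\mathrm E
$$

$$
\frac{\Gamma\vdash\alpha\quad\Delta\vdash\beta}{\Gamma,\Delta\vdash\alpha\otimes\beta}\,{\otimes}\mathrm I\qquad
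\frac{\Gamma\vdash\alpha\otimes\beta\quad\Delta,\alpha,\beta\vdash\chi}{\Gamma,\Delta\vdash\chi}\,{\otimes}\mathrm E\qquad
\frac{}{\vdash1}\,1\mathrm I\qquad
\frac{\Gamma\vdash1\quad\Delta\vdash\chi}{\Gamma,\Delta\vdash\chi}\,1\mathrm E
$$

$$
\frac{\Gamma\vdash\alpha_i}{\Gamma\vdash\alpha_1\oplus\alpha_2}\,{\oplus}\mathrm I\qquad
\frac{\Gamma\vdash\alpha\oplus\beta\quad\Delta,\alpha\vdash\chi\quad\Delta,\beta\vdash\chi}{\Gamma,\Delta\vdash\chi}\,{\oplus}\mathrm E
$$

$$
\frac{\Gamma,\alpha\vdash\beta}{\Gamma\vdash\alpha\multimap\beta}\,{\multimap}\mathrm I\qquad
\frac{\Gamma\vdash\alpha\multimap\beta\quad\Delta\vdash\alpha}{\Gamma,\Delta\vdash\beta}\,{\multimap}\mathrm E\qquad
\frac{\Gamma\vdash\alpha\quad\Gamma\vdash\beta}{\Gamma\vdash\alpha\mathbin{\&}\beta}\,\&\mathrm I\qquad
\frac{\Gamma\vdash\alpha_1\mathbin{\&}\alpha_2}{\Gamma\vdash\alpha_i}\,\&\mathrm E
$$

$$
\frac{\Gamma,\neg\alpha,\neg\beta\vdash\bot}{\Gamma\vdash\alpha\mathbin{⅋}\beta}\,⅋\mathrm I\qquad
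\frac{\Gamma\vdash\alpha\mathbin{⅋}\beta\quad\Delta,\alpha\vdash\bot\quad\Theta,\beta\vdash\bot}{\Gamma,\Delta,\Theta\vdash\bot}\,⅋\mathrm E
$$

*Cut* is a derived rule: from $\Gamma\vdash\alpha$ and $\Delta,\alpha\vdash\beta$ we get $\Gamma,\Delta\vdash\beta$ by ${\multimap}$I followed by ${\multimap}$E.

### Bases

An *atomic sequent* has the form $S\Rightarrow p$ with $p\in\mathsf{At}$. An *atomic rule* has finitely many atomic sequents as premises, possibly none, and one as conclusion. Rules are not schematic: their contexts are fixed and may be chosen arbitrarily.

A *base* is a set of atomic rules that contains all instances of
$$
\frac{}{p\Rightarrow p}\,\mathrm{Ax}\qquad\qquad
\frac{S\Rightarrow p\qquad T,p\Rightarrow q}{S,T\Rightarrow q}\,\mathrm{Subs}.
$$
Let $\mathcal B_0$ be the least base. We write $S\vdash_{\mathcal B}p$ if $S\Rightarrow p$ is derivable by the rules of $\mathcal B$.

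### Support

The relation $\Vdash^S_{\mathcal B}\varphi$ is defined by recursion on $\varphi$. Here $\mathcal C$ ranges over bases.

| $\varphi$ | $\Vdash^S_{\mathcal B}\varphi$ holds iff |
|---|---|
| $p\in\mathsf{At}$ | for all $\mathcal C\supseteq\mathcal B$ and $T$: if $T,p\vdash_{\mathcal C}\bot$, then $S,T\vdash_{\mathcal C}\bot$ |
| $\alpha\otimes\beta$ | for all $\mathcal C\supseteq\mathcal B$ and $T$: if $\alpha,\beta\Vdash^T_{\mathcal C}\bot$, then $\Vdash^{S,T}_{\mathcal C}\bot$ |
| $1$ | for all $\mathcal C\supseteq\mathcal B$ and $T$: if $\Vdash^T_{\mathcal C}\bot$, then $\Vdash^{S,T}_{\mathcal C}\bot$ |
| $\alpha\oplus\beta$ | for all $\mathcal C\supseteq\mathcal B$ and $T$: if $\alpha\Vdash^T_{\mathcal C}\bot$ and $\beta\Vdash^T_{\mathcal C}\bot$, then $\Vdash^{S,T}_{\mathcal C}\bot$ |
| $0$ | for all $T$: $\Vdash^{S,T}_{\mathcal B}\bot$ |
| $\alpha\multimap\beta$ | for all $\mathcal C\supseteq\mathcal B$ and $T,T'$: if $\Vdash^T_{\mathcal C}\alpha$ and $\beta\Vdash^{T'}_{\mathcal C}\bot$, then $\Vdash^{S,T,T'}_{\mathcal C}\bot$ |
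| $\alpha\mathbin{⅋}\beta$ | for all $\mathcal C\supseteq\mathcal B$ and $T,T'$: if $\alpha\Vdash^T_{\mathcal C}\bot$ and $\beta\Vdash^{T'}_{\mathcal C}\bot$, then $\Vdash^{S,T,T'}_{\mathcal C}\bot$ |
| $\alpha\mathbin{\&}\beta$ | $\Vdash^S_{\mathcal B}\alpha$ and $\Vdash^S_{\mathcal B}\beta$ |
| $\top$ | always |

Hypotheses are handled by the following clause, for $n\ge1$.

**(Inf)** $\psi_1,\dots,\psi_n\Vdash^S_{\mathcal B}\varphi$ iff, for all $\mathcal C\supseteq\mathcal B$ and $T_1,\dots,T_n$, if $\Vdash^{T_i}_{\mathcal C}\psi_i$ for every $i$, then $\Vdash^{S,T_1,\dots,T_n}_{\mathcal C}\varphi$.

*Validity*, written $\Gamma\Vdash\varphi$, means that $\Gamma\Vdash^\varnothing_{\mathcal B}\varphi$ for every base $\mathcal B$.

### Two immediate facts

**(F1)** *$\Vdash^S_{\mathcal B}\bot$ iff $S\vdash_{\mathcal B}\bot$.*

From left to right, take $\mathcal C=\mathcal B$ and $T=\varnothing$ in the atomic clause, and use Ax. From right to left, use Subs in $\mathcal C$.

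**(F2)** *If $\Vdash^S_{\mathcal B}\varphi$ and $\mathcal B'\supseteq\mathcal B$, then $\Vdash^S_{\mathcal B'}\varphi$.*

This is built into every clause that begins "for all $\mathcal C\supseteq\mathcal B$". For $0$ it follows from the case of the atom $\bot$, for $\&$ it follows by induction, and for $\top$ it is trivial.

By (F2), allowing $n=0$ in (Inf) would change nothing.

## 3. Soundness

Let $M$ be the set of pairs $(\mathcal B,S)$. It is a commutative monoid, with product and unit
$$(\mathcal B,S)(\mathcal C,T)=(\mathcal B\cup\mathcal C,\;S\uplus T),\qquad e=(\mathcal B_0,\varnothing).$$
Subsets of $M$ are multiplied elementwise. Define
$$
[\varphi]=\{(\mathcal B,S):\ \Vdash^S_{\mathcal B}\varphi\},\qquad P=[\bot],\qquad X^\perp=\{m\in M: mX\subseteq P\}.
$$
For $\Gamma=\psi_1,\dots,\psi_n$ put $[\Gamma]=[\psi_1]\cdots[\psi_n]$, the empty product being $\{e\}$.

By definition,
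$$X\subseteq Y^\perp\iff XY\subseteq P\iff Y\subseteq X^\perp. \tag{1}$$
Hence $X\subseteq X^{\perp\perp}$. Since $(\cdot)^\perp$ reverses inclusions, it follows that $X^{\perp\perp\perp}=X^\perp$. Also $X^\perp\cap Y^\perp=(X\cup Y)^\perp$.

Call $X\subseteq M$ *persistent* if $(\mathcal B,S)\in X$ and $\mathcal C\supseteq\mathcal B$ imply $(\mathcal C,S)\in X$. Every $[\varphi]$ is persistent by (F2). Every $X^\perp$ is persistent because $P$ is.

**Lemma 1.** *Let $X_1,\dots,X_n$ be persistent, where $n\ge1$, and let $Y\subseteq M$. The following are equivalent.*

- *(a) $(\mathcal B,S)X_1\cdots X_n\subseteq Y$.*
- *(b) Whenever $\mathcal C\supseteq\mathcal B$ and $(\mathcal C,T_i)\in X_i$ for every $i$, we have $(\mathcal C,S\uplus T_1\uplus\dots\uplus T_n)\in Y$.*

*Proof.* The pair in (b) is the product $(\mathcal B,S)(\mathcal C,T_1)\cdots(\mathcal C,T_n)$, so (a) implies (b). Conversely, given $(\mathcal C_i,T_i)\in X_i$, put $\mathcal C=\mathcal B\cup\mathcal C_1\cup\dots\cup\mathcal C_n$. Persistence gives $(\mathcal C,T_i)\in X_i$, so (b) puts $(\mathcal B,S)(\mathcal C_1,T_1)\cdots(\mathcal C_n,T_n)$ in $Y$. ∎

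Applied to (Inf), Lemma 1 gives
$$\Gamma\Vdash^S_{\mathcal B}\varphi\iff(\mathcal B,S)[\Gamma]\subseteq[\varphi]. \tag{2}$$
For empty $\Gamma$ this holds by definition. In particular, $\Gamma\Vdash^T_{\mathcal C}\bot$ says that $(\mathcal C,T)\in[\Gamma]^\perp$.

Now apply Lemma 1 with $Y=P$ to the quantified support clauses. For atoms, use (F1) and the persistent set $R_p=\{(\mathcal C,T):T,p\vdash_{\mathcal C}\bot\}$. For $0$, first insert "for all $\mathcal C\supseteq\mathcal B$", as (F2) permits. The nine clauses become

$$
\begin{aligned}
{}[p]&=R_p^\perp, & [\alpha\otimes\beta]&=([\alpha][\beta])^{\perp\perp}, & [1]&=P^\perp=\{e\}^{\perp\perp},\\
[\alpha\multimap\beta]&=([\alpha][\beta]^\perp)^\perp, & [\alpha\oplus\beta]&=([\alpha]\cup[\beta])^{\perp\perp}, & [0]&=M^\perp=\varnothing^{\perp\perp},\\
[\alpha\mathbin{⅋}\beta]&=([\alpha]^\perp[\beta]^\perp)^\perp, & [\alpha\mathbin{\&}\beta]&=[\alpha]\cap[\beta], & [\top]&=M=\varnothing^\perp .
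\end{aligned}
$$

**Lemma 2.** *For every formula $\chi$ and all $G,X\subseteq M$:*

- *(a) $[\chi]^{\perp\perp}=[\chi]$.*
- *(b) If $GX\subseteq[\chi]$, then $G^{\perp\perp}X\subseteq[\chi]$.*

*Proof.* The list above shows that $[\chi]=Z^\perp$ for some $Z$. For $\&$ this uses induction and $Z_1^\perp\cap Z_2^\perp=(Z_1\cup Z_2)^\perp$. Part (a) follows. By (1), the two inclusions in (b) say $XZ\subseteq G^\perp$ and $XZ\subseteq G^{\perp\perp\perp}$, and these are the same condition. ∎

**Proof of soundness.** We show by induction on derivations that $\Gamma\vdash\varphi$ implies $[\Gamma]\subseteq[\varphi]$.

- **Ax, $\top$I, $\&$I, $\&$E.** These are immediate.

- **The rules for $\otimes,1,\oplus,0$.** The principal formula denotes $G^{\perp\perp}$, where $G$ is respectively $[\alpha][\beta]$, $\{e\}$, $[\alpha]\cup[\beta]$ or $\varnothing$. In an introduction rule, the context of the conclusion denotes a subset of $G$, and $G\subseteq G^{\perp\perp}$. In an elimination rule, the major premise gives $[\Gamma]\subseteq G^{\perp\perp}$. The minor premises give $G[\Delta]\subseteq[\chi]$, which for $0$ holds trivially. Lemma 2(b) then gives $[\Gamma][\Delta]\subseteq[\chi]$.

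- **The rules for $\multimap$.** By (1) and Lemma 2(a), for every $X\subseteq M$,
$$X\subseteq[\alpha\multimap\beta]\iff X[\alpha][\beta]^\perp\subseteq P\iff X[\alpha]\subseteq[\beta].$$
Both rules follow. Taking $\beta=\bot$ also shows that $[\neg\alpha]=[\alpha]^\perp$.

- **Raa.** The premise gives $[\Gamma][\varphi]^\perp\subseteq P$, so $[\Gamma]\subseteq[\varphi]^{\perp\perp}=[\varphi]$.

- **The rules for $⅋$.** By (1), $[\Gamma]\subseteq[\alpha\mathbin{⅋}\beta]$ is equivalent to $[\Gamma][\alpha]^\perp[\beta]^\perp\subseteq P$. This gives $⅋$I. It also gives $⅋$E, whose minor premises say $[\Delta]\subseteq[\alpha]^\perp$ and $[\Theta]\subseteq[\beta]^\perp$.

Finally, if $[\Gamma]\subseteq[\varphi]$, then $(\mathcal B,\varnothing)[\Gamma]\subseteq[\varphi]$ for every $\mathcal B$, because $[\varphi]$ is persistent. By (2), $\Gamma\Vdash\varphi$. ∎

## 4. Completeness

Suppose $\Gamma_0\Vdash\varphi_0$. Choose a *surjection* $\sigma$ from $\mathsf{At}$ onto the set of all formulas that fixes $\bot$ and every atom occurring in $\Gamma_0,\varphi_0$. This is possible because infinitely many atoms remain and there are only countably many formulas.

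Extend $\sigma$ to formulas by simultaneous substitution, and to multisets elementwise. Then $\sigma$ fixes $\varphi_0$ and each member of $\Gamma_0$. As $T$ ranges over the finite multisets of atoms, $\sigma T$ ranges over all finite multisets of formulas.

Call an atomic sequent $S\Rightarrow p$ *good* if $\sigma S\vdash\sigma p$ in MALL. Define
$$\mathcal U=\{\text{atomic rules whose conclusion is good if all their premises are good}\}.$$
This is a base, because MALL has Ax and cut.

**Lemma 3.**

- *(a) $S\vdash_{\mathcal U}p$ iff $\sigma S\vdash\sigma p$.*
- *(b) Every base $\mathcal C\supsetneq\mathcal U$ derives every atomic sequent.*

*Proof.* (a) The rules of $\mathcal U$ preserve goodness, so every derivable sequent is good. Every good sequent is the conclusion of a premise-free rule of $\mathcal U$.

(b) The base $\mathcal C$ contains a rule whose premises are good and whose conclusion $s$ is not. By (a), $\mathcal C$ derives the premises, and hence $s$. For any atomic sequent $t$, the rule "from $s$ infer $t$" belongs to $\mathcal U$, since its premise is not good. So $\mathcal C$ derives $t$. ∎

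Together with (F1), part (a) gives
$$\Vdash^S_{\mathcal U}\bot\iff\sigma S\vdash\bot. \tag{3}$$
Part (b) and (F1) give the following principle.

> **(∗)** A condition "for all $\mathcal C\supseteq\mathcal U$, if … then …" whose consequent has the form $\Vdash^T_{\mathcal C}\bot$ or $T\vdash_{\mathcal C}\bot$ holds iff it holds for $\mathcal C=\mathcal U$.

Indeed, for every other $\mathcal C$ the consequent is true.

**Lemma 4.** *For all $\varphi$ and $S$: $\ \Vdash^S_{\mathcal U}\varphi$ iff $\sigma S\vdash\sigma\varphi$.*

*Proof.* We use induction on $\varphi$, for all $S$ at once. First observe that if the lemma holds for $\psi_1,\dots,\psi_n$, then
$$\psi_1,\dots,\psi_n\Vdash^T_{\mathcal U}\bot\iff\sigma T,\sigma\psi_1,\dots,\sigma\psi_n\vdash\bot. \tag{4}$$
To see this, apply (Inf), (∗), (3) and the surjectivity of $\sigma$. The left side then says that $\sigma T,\Delta_1,\dots,\Delta_n\vdash\bot$ whenever $\Delta_i\vdash\sigma\psi_i$ for all $i$. Taking $\Delta_i=\sigma\psi_i$ gives the right side, and cut gives the converse.

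Now put $\Gamma=\sigma S$ and $\theta=\sigma\varphi$. If $\varphi$ has a binary main connective, let $\alpha,\beta$ be the $\sigma$-images of its two immediate subformulas.

In the clause defining $\Vdash^S_{\mathcal U}\varphi$, set $\mathcal C=\mathcal U$ by (∗). Rewrite what remains using Lemma 3(a), (3), (4) and the induction hypothesis. Since $\sigma$ is surjective, we obtain the following condition, in which $\Delta,\Theta$ are universally quantified over all finite multisets of formulas.

| Form of $\varphi$ | $\Vdash^S_{\mathcal U}\varphi$ holds iff |
|---|---|
| atom | if $\Delta,\theta\vdash\bot$, then $\Gamma,\Delta\vdash\bot$ |
| $\otimes$ | if $\Delta,\alpha,\beta\vdash\bot$, then $\Gamma,\Delta\vdash\bot$ |
| $1$ | if $\Delta\vdash\bot$, then $\Gamma,\Delta\vdash\bot$ |
| $\oplus$ | if $\Delta,\alpha\vdash\bot$ and $\Delta,\beta\vdash\bot$, then $\Gamma,\Delta\vdash\bot$ |
| $0$ | $\Gamma,\Delta\vdash\bot$ |
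| $\multimap$ | if $\Delta\vdash\alpha$ and $\Theta,\beta\vdash\bot$, then $\Gamma,\Delta,\Theta\vdash\bot$ |
| $⅋$ | if $\Delta,\alpha\vdash\bot$ and $\Theta,\beta\vdash\bot$, then $\Gamma,\Delta,\Theta\vdash\bot$ |
| $\&$ | $\Gamma\vdash\alpha$ and $\Gamma\vdash\beta$ |
| $\top$ | always |

It remains to check that each condition is equivalent to $\Gamma\vdash\theta$.

Suppose $\Gamma\vdash\theta$. The first condition follows by cut, and the last is trivial. Each of the others follows by the elimination rule of its connective, with one further cut for $\multimap$.

Conversely, suppose the condition holds. Note that any provable sequent $\Lambda\vdash\xi$ yields $\Lambda,\neg\xi\vdash\bot$, by Ax and ${\multimap}$E.

- In the first five rows take $\Delta=\neg\theta$. The antecedents hold by the preceding note, because
$$\theta\vdash\theta,\qquad\alpha,\beta\vdash\alpha\otimes\beta,\qquad\vdash1,\qquad\alpha\vdash\alpha\oplus\beta,\qquad\beta\vdash\alpha\oplus\beta .$$
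The row for $0$ has no antecedent. So $\Gamma,\neg\theta\vdash\bot$, and Raa gives $\Gamma\vdash\theta$.
- For $\multimap$ take $\Delta=\alpha$ and $\Theta=\neg\beta$. Then $\Gamma,\alpha,\neg\beta\vdash\bot$. Apply Raa and then ${\multimap}$I.
- For $⅋$ take $\Delta=\neg\alpha$ and $\Theta=\neg\beta$. Then $\Gamma,\neg\alpha,\neg\beta\vdash\bot$. Apply $⅋$I.
- For $\&$ and $\top$ apply the introduction rule. ∎

**Proof of completeness.** Write $\Gamma_0=\psi_1,\dots,\psi_n$ and choose atoms $q_i$ with $\sigma q_i=\psi_i$. Since $\sigma\psi_i=\psi_i$, Lemma 4 and Ax give $\Vdash^{q_i}_{\mathcal U}\psi_i$. Validity gives $\Gamma_0\Vdash^\varnothing_{\mathcal U}\varphi_0$, so $\Vdash^{q_1,\dots,q_n}_{\mathcal U}\varphi_0$ by (Inf), or directly if $n=0$. Since $\sigma\varphi_0=\varphi_0$, Lemma 4 gives $\Gamma_0\vdash\varphi_0$. ∎

This proves the Theorem.

## 5. Two remarks

**The corollary of [1] also follows.** Section 4 uses $\otimes$E, $1$E, $\oplus$E and $0$E only with $\chi=\bot$. It therefore applies verbatim to the calculus restricted in this way, and shows that this calculus proves every valid sequent. By soundness, every provable MALL sequent has such a restricted derivation.

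**Scope.** Lemma 3(b) uses the fact that a base may contain arbitrary atomic rules, as it may in [1]. No claim is made here about more restrictive rule formats or about the exponentials, neither of which is part of the Theorem.
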